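\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\var}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\Law}[1]{\mathcal L_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inpro}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
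\allowdisplaybreaks

\begin{document}

\title[A Short Proof of the Weak Averaging Principles]
{A Short Proof of the Weak Averaging Principles for McKean--Vlasov
Stochastic Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Liu recently proved averaging principles on finite intervals, on
the whole line, and for attractors, for two-dimensional stochastic
Navier--Stokes equations whose coefficients oscillate rapidly and depend on
the law of the solution. We deduce all three from one compactness
statement. To prove it, we extract a limit of the deterministic curves of
marginal laws, insert that limit into the averaged equation, and compare
solutions by a weighted energy inequality. No tightness criterion on path
space and no martingale problem is needed. The finite-time and attractor
theorems are obtained without $H^1$ assumptions on the data or the noise.
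\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\var\to0$ in the McKean--Vlasov stochastic
Navier--Stokes equation
\begin{equation}\label{eq:osc}
du_\var+[\nu Au_\var+B(u_\var)]\,dt
=f\Big(\frac t\var,u_\var,\Law{u_\var(t)}\Big)dt
+g\Big(\frac t\var,u_\var,\Law{u_\var(t)}\Big)dW_t
\end{equation}
on $\T^2$. Here $\nu>0$, $A$ is the Stokes operator, $B$ is the convection
term, $W$ is a cylindrical Wiener process, and $\Law X$ is the law of $X$.
If $f$ and $g$ have time averages $\bar f$ and $\bar g$, the expected limit
is
\begin{equation}\label{eq:avg}
d\bar u+[\nu A\bar u+B(\bar u)]\,dt
=\bar f(\bar u,\Law{\bar u(t)})\,dt+\bar g(\bar u,\Law{\bar u(t)})\,dW_t .
\end{equation}

The averaging method \cite{BM} was carried over to It\^o equations by
Khasminskii \cite{Kh}. Among its later developments are results for
slow--fast stochastic Navier--Stokes systems \cite{LSXZ}, for bounded
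solutions and attractors of monotone SPDEs \cite{ChengLiu}, and for
distribution-dependent SDEs and reaction--diffusion equations
\cite{CHR,CCL}. For homogenization of distribution-dependent fluid models,
see \cite{CQT}.

For \eqref{eq:osc}, Chen and Liu \cite[Theorems 2.3--2.5]{CL} obtained
three results. First, on a finite interval the solution laws form a
relatively compact family whose limit points solve \eqref{eq:avg}. Second,
under a dissipativity condition the same is true on $\R$ for suitably
chosen bounded complete solution laws. Third, under that condition
\eqref{eq:osc} has weak pullback attractors, and they approach the weak
global attractor of \eqref{eq:avg}, uniformly over the hull of the
coefficients. We give a shorter proof of all three.

The main difficulty is that the usual comparison of two Navier--Stokes
solutions needs a stopping time or a random weight, whereas the distance
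between their laws is an unweighted expectation. The estimate therefore
does not close, and uniqueness is not available. In \cite{CL}, which
contains the only earlier proof known to us, comparison is replaced by
moment bounds in $H^1$, tightness on path space, a partition of time at
scale $\sqrt\var$, and identification of the limit through martingales and
their covariations. Versions of the tightness and identification arguments
are then used again for existence, for fixed $\var$, and for varying initial
laws.

Our observation is that comparison does work once the curves
$t\mapsto\Law{u_\var(t)}$ have been made to converge. The basic energy
estimate makes these curves relatively compact in $L^2(0,T;\cP_2(H))$. Let
$m$ be a limit, and let $v$ solve \eqref{eq:avg} with $m_t$ in place of the
law. This is an ordinary stochastic Navier--Stokes equation. When $u_\var$
is compared with $v$, the Wasserstein term is a deterministic error already
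known to vanish, so the random weight does no harm. Hence $u_\var\to v$ in
probability, which forces $m_t=\Law{v(t)}$. The resulting
Proposition~\ref{prop:key} is the only passage to the limit in an equation
that we make. It also gives existence of solutions, complete solutions and
attractors. We use no result of \cite{CL} and no result on McKean--Vlasov
equations or on averaging. From SPDE theory we quote only It\^o's formula
and unique solvability of the equation without law dependence.

The individual devices are known. Freezing the law is the basis of the
fixed point method in \cite{Sz}, and our delayed laws are a variant of the
Euler-type approximation in \cite{HHL}. Treating averaging as continuous
dependence under integral convergence of the coefficients goes back to
Gikhman and to Krasnosel'skii and Krein; for stochastic evolution equations
see \cite{MSV,Vr}. Our linear corrector is a form of Bogolyubov's change of
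variables \cite{BM}; see \cite{Il} for averaging of dissipative PDEs. The
exponential weight is taken from \cite{Sch,MS,LR10}, the stopping argument
is Lenglart's \cite{Le}, and the description of attractors by bounded
trajectories follows \cite{CV}. What we add is their combination, in the
order described above.

Section~2 states the hypotheses and theorems. Sections~3, 4 and~5 treat
finite intervals, the whole line and attractors, respectively. The appendix
contains the existence lemma and the one $H^1$ bound that appears in the
statements.

\subsection*{Notation}
Let $H$ be the space of divergence-free fields of mean zero in
$L^2(\T^2;\R^2)$, with norm $\norm\cdot$. Let $V=H\cap H^1$ with
$\norm u_V=\norm{\nabla u}_{L^2}$, and put $\norm u_V=\infty$ on
$H\setminus V$. Both the inner product of $H$ and the pairing of $V^*$ with
$V$ are written $\inpro{\cdot,\cdot}$. With $\Pi$ the Leray projection,
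$A=-\Pi\Delta$, $B(u,v)=\Pi(u\cdot\nabla v)$ and $B(u)=B(u,u)$. The
eigenvalues of $A$ are $0<\lambda_1\le\lambda_2\le\cdots$, and $P_k$
projects onto the first $k$ eigenfunctions. We set
\[
\cX_T=C([0,T];H)\cap L^2(0,T;V).
\]
The process $W$ is cylindrical on a separable Hilbert space $U$, and
$\norm\cdot_2$ is the Hilbert--Schmidt norm of $L_2(U,H)$. The space
$\cP_2(H)$ of laws with finite second moment carries the Wasserstein metric
$W_2$, for which it is complete. The bounded-Lipschitz metric satisfies
$d_{BL}\le W_2$. The space $C_{\rm loc}(J;H)$ has the topology of locally
uniform convergence. The letter $C$ denotes a constant, and $N$ a continuous
local martingale starting at zero; both may change between formulas.

\section{Statement of Main Results}

\subsection{Conditions and Assumptions}
We recall the standard properties of the convection term. For $u,v\in V$,
\begin{gather}
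\inpro{B(u),u}=0,\qquad
|\inpro{B(u)-B(v),u-v}|\le C\norm v_V\norm{u-v}\,\norm{u-v}_V,
\label{eq:B1}\\
\norm{B(u,v)}_{V^*}\le\norm u_{L^4}\norm v_{L^4},\qquad
\norm u_{L^4}^2\le C\norm u\,\norm u_V .\label{eq:B2}
\end{gather}
By \eqref{eq:B2}, $\cX_T$ embeds in $L^4(0,T;L^4)$ and
$B:\cX_T\to L^2(0,T;V^*)$ is continuous.

The coefficients $f:\R\times H\times\cP_2(H)\to H$ and
$g:\R\times H\times\cP_2(H)\to L_2(U,H)$ of \eqref{eq:osc} are measurable.
The hypotheses are those of \cite{CL}.

\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.7em]
\item\label{H1} The function $f(\cdot,0,\delta_0)$ is bounded, and
$f(t,\cdot,\cdot)$ is Lipschitz on $H\times\cP_2(H)$, uniformly in $t$.

\item\label{H2} (i) The same holds for $g$, with values in $L_2(U,H)$.

\noindent(ii) The function $g(\cdot,0,\delta_0)$ is bounded in $L_2(U,V)$,
and $g(t,\cdot,\cdot)$ is Lipschitz from $V\times\cP_2(V)$ to $L_2(U,V)$,
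uniformly in $t$.

\item\label{H3} There are maps $\bar f,\bar g$ and functions
$\omega^f,\omega^g$ vanishing at infinity such that, for all $a\in\R$,
$T>0$, $x\in H$ and $\mu\in\cP_2(H)$,
\begin{align*}
\Big\|\frac1T\int_a^{a+T}[f(s,x,\mu)-\bar f(x,\mu)]\,ds\Big\|
&\le\omega^f(T)\big(1+\norm x+\mu(\norm\cdot^2)^{1/2}\big),\\
\frac1T\int_a^{a+T}\norm{g(s,x,\mu)-\bar g(x,\mu)}_2^2\,ds
&\le\omega^g(T)\big(1+\norm x^2+\mu(\norm\cdot^2)\big).
\end{align*}

\item\label{H4} For some $c_0,c_2\ge0$ and $c_1\in\R$, and all $t,x,\mu$,
\[
2\inpro{f(t,x,\mu),x}+\norm{g(t,x,\mu)}_2^2
\le c_0+c_1\norm x^2+c_2\,\mu(\norm\cdot^2).
\]
\end{enumerate}

Let $F_0$ be the pair of coefficients just described, and let
$\bar F=(\bar f,\bar g)$. The hull $\cH(F_0)$ is the closure of the time
translates of $F_0$ under uniform convergence on bounded subsets of
$\R\times H\times\cP_2(H)$.

From now on $F=(f,g)$ denotes a general measurable pair, and
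$F^\var(t,x,\mu)=F(t/\var,x,\mu)$. We call $F$ \emph{admissible} if, for all
values of the arguments,
\begin{equation}\label{eq:adm}
\begin{aligned}
|F(t,x,\mu)-F(t,x',\mu')|^2&\le L\big(\norm{x-x'}^2+W_2^2(\mu,\mu')\big),\\
|F(t,x,\mu)|^2&\le L\big(1+\norm x^2+\mu(\norm\cdot^2)\big).
\end{aligned}
\end{equation}
Here $|F|^2=\norm f^2+\norm g_2^2$, and $L$ is fixed so that $F_0$ is
admissible, as \ref{H1} and \ref{H2}(i) allow. For admissible pairs we write
$F_n\rightsquigarrow F$ if, for all $a<b$, $x$ and $\mu$,
\begin{equation}\label{eq:intconv}
\Big\|\int_a^b(f_n-f)(t,x,\mu)\,dt\Big\|
+\int_a^b\norm{(g_n-g)(t,x,\mu)}_2^2\,dt\longrightarrow0 .
\end{equation}
We use \ref{H2}(ii) only through its consequence
\begin{equation}\label{eq:gV}
\norm{g(t,x,\mu)}_{L_2(U,V)}^2
\le L'\big(1+\norm x_V^2+\mu(\norm\cdot_V^2)\big).
\end{equation}

\begin{rem}\label{rem:coef}
Assume \ref{H1}, \ref{H2}(i) and \ref{H3}.

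(i) Each of \eqref{eq:adm}, \eqref{eq:gV} and \ref{H4} is a convex
condition on $F$. Each is preserved by translation and rescaling of time,
and by pointwise limits; for \eqref{eq:gV}, note that the norm of
$L_2(U,V)$ is lower semicontinuous on $L_2(U,H)$. By \ref{H3}, $\bar F$ is
the pointwise limit of $T^{-1}\int_0^TF_0\,dt$. Hence whichever of these
conditions $F_0$ satisfies also holds, with the same constants, for $\bar F$
and for all $F^\var$ with $F\in\cH(F_0)$.

(ii) The bounds in \ref{H3} hold for all translates of $F_0$, and so on
$\cH(F_0)$ by dominated convergence. Using them on
$[a/\var_n,b/\var_n]$ gives
\[
F_n^{\var_n}\rightsquigarrow\bar F\qquad
\text{whenever }F_n\in\cH(F_0)\text{ and }\var_n\to0 .
\]

(iii) If $\var_n\to\var>0$, then $F_0^{\var_n}\rightsquigarrow F_0^\var$,
because dilations act continuously on $L^2_{\rm loc}(\R;H\times L_2(U,H))$.
\end{rem}

\subsection{Main results}
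Solutions, complete solution laws and attractors have the same meaning as
in \cite{CL}; see Definitions~\ref{def:sol}, \ref{def:complete}
and~\ref{def:attr}. We begin with finite intervals.

\begin{thm}\label{thm:1}
Assume \ref{H1}, \ref{H2}\textup{(i)} and \ref{H3}. Let $T>0$, and let
$\mu_0\in\cP_2(H)$ have a finite moment of order $2p$ for some $p>1$. For
each $\var\in(0,1]$ take any solution $u_\var$ of \eqref{eq:osc} on $[0,T]$
with initial law $\mu_0$. Then $\{\Law{u_\var}:0<\var\le1\}$ is relatively
compact in $\cP(C([0,T];H))$, and each of its limit points as $\var\to0$ is
a solution law of \eqref{eq:avg} with initial law $\mu_0$.
\end{thm}

The second theorem concerns the whole line.

\begin{thm}\label{thm:2}
Assume \ref{H1}--\ref{H4} and $2\nu\lambda_1>c_1+c_2$. There are $p>1$ and
$C<\infty$ with the following properties.
\begin{enumerate}
\item For each $\var\in(0,1]$, \eqref{eq:osc} has a bounded complete
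solution law $\Law{u_\var}$ with
\begin{equation}\label{eq:bounds}
\sup_{t\in\R}\E\big(\norm{u_\var(t)}^2+\norm{u_\var(t)}_V^2
+\norm{u_\var(t)}^{2p}\big)\le C .
\end{equation}
\item Equation \eqref{eq:avg} has a bounded complete solution law obeying
the same bound.
\item If $\var_n\to0$, then $\{\Law{u_{\var_n}}\}$ is relatively compact in
$\cP(C_{\rm loc}(\R;H))$, and all its subsequential limits are bounded
complete solution laws of \eqref{eq:avg}.
\end{enumerate}
\end{thm}

For the third theorem, let $\cD_p$ be the family of sets
$K\subset\cP_2(H)$ such that $\sup_{\mu\in K}\mu(\norm\cdot^{2p})<\infty$.

\begin{thm}\label{thm:3}
Assume \ref{H1}, \ref{H2}\textup{(i)}, \ref{H3}, \ref{H4} and
$2\nu\lambda_1>c_1+c_2$. For some $p>1$ the following hold with respect to
$\cD_p$.
\begin{enumerate}
\item For each $\var\in(0,1]$, \eqref{eq:osc} has a weak pullback attractor
$\{\cA^\var(F)\}_{F\in\cH(F_0)}$.
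\item Equation \eqref{eq:avg} has a weak global attractor $\bar\cA$.
\item We have
\[
\lim_{\var\to0}\ \sup_{F\in\cH(F_0)}\ \sup_{\mu\in\cA^\var(F)}\
\inf_{\mu'\in\bar\cA}W_2(\mu,\mu')=0,
\]
and hence the same with $d_{BL}$ in place of $W_2$.
\end{enumerate}
\end{thm}

These statements contain \cite[Theorems 2.3--2.5]{CL}. There
\ref{H2}(ii) is assumed throughout, and the initial datum in the first
theorem belongs to $L^4(\Omega;V)$.

\section{The Weak First Bogolyubov Theorem}

\begin{de}\label{def:sol}
Let $F$ be admissible. A \emph{(variational martingale) solution for $F$}
on $[0,T]$ is an adapted process $u\in L^2(\Omega;\cX_T)$, on some
stochastic basis with a cylindrical Wiener process $W$, that satisfies
\begin{equation}\label{eq:frozen}
du+[\nu Au+B(u)]\,dt=f(t,u,m_t)\,dt+g(t,u,m_t)\,dW_t
\end{equation}
in $V^*$ with $m_t=\Law{u(t)}$. Its path law is a \emph{solution law}. More
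generally, for $\delta\ge0$ we call $u$ a \emph{$\delta$-solution} if
\eqref{eq:frozen} holds with $m_t=\Law{u((t-\delta)^+)}$. The continuous
curve $m:[0,T]\to\cP_2(H)$ is the \emph{flow} of $u$.
\end{de}

Equations \eqref{eq:osc} and \eqref{eq:avg} correspond to $F_0^\var$ and
$\bar F$. Positive delays serve only to prove existence
(Lemma~\ref{lem:exist}). Definitions and results stated on $[0,T]$ carry
over to any compact interval by translation.

We quote three standard facts.

\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=2.7em]
\item\label{S1} \emph{The equation without law dependence.} Let $F$ be
admissible and let $m:[0,T]\to\cP_2(H)$ be a \emph{given} bounded
measurable curve. On any stochastic basis and for any initial value
$\xi\in L^2(\Omega,\mathcal F_0;H)$, equation \eqref{eq:frozen} has a unique
adapted solution in $L^2(\Omega;\cX_T)$. Its law depends only on $F$, $m$
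and $\Law\xi$.

The first assertion is a case of \cite[Theorem 3.4]{AV}: the local
Lipschitz condition there holds with $\rho=1$, $\beta=3/4$ by
\eqref{eq:B2}, \eqref{eq:adm} and $H^{1/2}\subset L^4$, and coercivity
follows from \eqref{eq:B1} and \eqref{eq:adm}. The second assertion is the
Yamada--Watanabe theorem \cite[Theorem 1.5 and Section 2]{Ku}.

\item\label{S2} \emph{It\^o's formula} (\cite[Theorem 4.2.5]{LR15},
localized). Let $dw=a\,dt+G\,dW$ in $V^*$ with $w(0)\in H$, where $w,a,G$
are progressively measurable and have square integrable paths in $V$, $V^*$
and $L_2(U,H)$, respectively. Then $w$ is continuous in $H$ and
\[
d\norm w^2=\big(2\inpro{a,w}+\norm G_2^2\big)dt+2\inpro{w,G\,dW}.
\]
The same holds for the triple $D(A)\subset V\subset H$.

\item\label{S3} Let $p>1$. On a set of laws on $H$ with bounded moments of
order $2p$, weak convergence is equivalent to $W_2$-convergence
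\cite[Theorem 6.9]{Vi}. If such a set is tight, it is therefore relatively
compact for $W_2$.
\end{enumerate}

We shall take expectations in inequalities of the form
$0\le X_t\le X_0+\int_0^tq\,ds+N_t$, where $X$ is continuous and $X_0$ and
$\int_0^T|q|\,ds$ are integrable. Localization and Fatou's lemma then give
$\E X_t\le\E X_0+\E\int_0^tq\,ds$.

\subsection{A priori and comparison estimates}

\begin{lem}\label{lem:energy}
Let $p\ge1$. Every $\delta$-solution for an admissible pair satisfies
\[
\sup_{t\le T}\E\norm{u(t)}^{2p}+\E\int_0^T\norm u_V^2\,dt
\le C\big(1+\E\norm{u(0)}^{2p}\big),\qquad C=C(L,\nu,p,T).
\]
\end{lem}

\begin{proof}
We may assume that the right side is finite. Put $Y=1+\norm u^2$ and
$M_t=m_t(\norm\cdot^2)$. By \ref{S2} and \eqref{eq:B1},
\begin{equation}\label{eq:ito}
dY^p\le pY^{p-1}\big[-2\nu\norm u_V^2+2\inpro{f,u}+(2p-1)\norm g_2^2\big]dt
+dN,
\end{equation}
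with $f,g$ evaluated at $(t,u(t),m_t)$. By \eqref{eq:adm} and Young's
inequality, the drift is at most $-2\nu\norm u_V^2+C_1(Y^p+M^p)$. Using the
integrating factor $e^{-C_1t}$ and taking expectations, we get
\[
\E Y_t^p+\E\int_0^t\norm u_V^2\,ds\le C\,\E Y_0^p+C\int_0^tM_s^p\,ds .
\]
Since $M$ is bounded, so is $\E Y_t^p$. Finally
$M_s^p\le\sup_{r\le s}\E Y_r^p$, and Gronwall's lemma applies.
\end{proof}

This estimate already gives compactness of the flows. Let
\[
\mathbf d(m,m')^2=\int_0^TW_2^2(m_t,m'_t)\,dt
\]
define the usual complete metric on $L^2(0,T;\cP_2(H))$.

\begin{lem}\label{lem:flows}
Let $u_n$ be $\delta_n$-solutions for admissible pairs, with flows $m^n$.
Suppose that $\delta_n\to0$ and $\sup_n\E\norm{u_n(0)}^{2p}<\infty$ for some
$p>1$. Then a subsequence of $(m^n)$ converges, for $\mathbf d$ and almost
everywhere, to a bounded measurable curve $m$.
\end{lem}

\begin{proof}
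Let $m^{n,k}_t$ be the image of $m^n_t$ under $P_k$. By
Lemma~\ref{lem:energy},
\begin{equation}\label{eq:tail}
\mathbf d(m^n,m^{n,k})^2
\le\delta_n\E\norm{u_n(0)}^2+\lambda_k^{-1}\E\int_0^T\norm{u_n}_V^2\,dt
\le C(\delta_n+\lambda_k^{-1}).
\end{equation}
Fix $k$. The eigenfunctions are smooth, so integration by parts gives
$\norm{P_kAx}+\norm{P_kB(x)}\le C_k(1+\norm x^2)$. The equation, It\^o's
isometry and Lemma~\ref{lem:energy} now yield
\[
\E\norm{P_ku_n(t)-P_ku_n(s)}\le C_k|t-s|^{1/2}.
\]
Interpolating with the bound on moments of order $2p$, we see that the
processes $P_ku_n$ are equicontinuous in mean square. Thus the curves
$m^{n,k}$, $n\in\N$, are $W_2$-equicontinuous. Since $P_kH$ has finite
dimension, \ref{S3} shows that their values lie in one compact set. By the
Arzel\`a--Ascoli theorem they form a totally bounded set for $\mathbf d$.

By \eqref{eq:tail}, $\{m^n\}$ is totally bounded too. A subsequence
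therefore converges for $\mathbf d$, and a further one almost everywhere.
By Lemma~\ref{lem:energy}, the limit is bounded after a change on a null
set.
\end{proof}

Next comes the weighted inequality from the classical uniqueness proof.

\begin{lem}\label{lem:compare}
Let $u,y$ be adapted processes with paths in $\cX_T$. Suppose that $w=u-y$
satisfies
\begin{gather*}
dw+[\nu Aw+B(u)-B(y)]\,dt=a\,dt+G\,dW,\\
\norm a_{V^*}^2+\norm G_2^2\le C_0\norm w^2+r,
\end{gather*}
where $a,G,r$ are progressively measurable and $r\ge0$ has integrable
paths. There is $\kappa=\kappa(\nu,C_0)>0$ such that, with
$\rho_t=\exp\big(-\kappa\int_0^t(1+\norm y_V^2)\,ds\big)$,
\[
\rho_t\norm{w(t)}^2+\nu\int_0^t\rho\,\norm w_V^2\,ds
\le\norm{w(0)}^2+\kappa\int_0^tr\,ds+N_t .
\]
\end{lem}

\begin{proof}
By \ref{S2}, \eqref{eq:B1} and Young's inequality,
\begin{align*}
d\norm w^2+2\nu\norm w_V^2\,dt
&\le\big[\big(C\norm y_V\norm w+2\norm a_{V^*}\big)\norm w_V
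+\norm G_2^2\big]dt+dN\\
&\le\big[\nu\norm w_V^2+\kappa(1+\norm y_V^2)\norm w^2+\kappa r\big]dt+dN .
\end{align*}
Apply the product rule to $\rho\norm w^2$ and use $\rho\le1$.
\end{proof}

\subsection{Proof of the weak first Bogolyubov theorem}
All three theorems rest on the following statement.

\begin{prop}\label{prop:key}
Let $F_n\rightsquigarrow F$ and $0\le\delta_n\to0$. Let $u_n$ be a
$\delta_n$-solution for $F_n$ on $[0,T]$. Suppose that the laws
$\Law{u_n(0)}$ are tight on $H$ and have bounded moments of order $2p$ for
some $p>1$. Then a subsequence of $(\Law{u_n})$ converges in
$\cP(C([0,T];H))$ to a solution law for $F$.
\end{prop}

\begin{proof}
\emph{Step 1: freezing the laws.}
By Lemma~\ref{lem:flows} and \ref{S3}, we may pass to a subsequence along
which the flows $m^n$ converge to some $m$ as in that lemma and the initial
laws converge in $\cP_2(H)$. By Skorokhod's theorem in $H$, there is a
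stochastic basis carrying a cylindrical Wiener process $W$ and square
integrable $\mathcal F_0$-measurable variables $\xi_n,\xi$ such that
$\Law{\xi_n}=\Law{u_n(0)}$ and $\xi_n\to\xi$ almost surely.

On this basis solve \eqref{eq:frozen} with the given data
$(F_n,m^n,\xi_n)$. By \ref{S1} the solution has the same law as $u_n$, and
we denote it by $u_n$ again. Let $v$ solve \eqref{eq:frozen} with data
$(F,m,\xi)$. We shall show that $u_n\to v$.

\emph{Step 2: removing the oscillation.}
Put
\[
h_n(t)=(f_n-f)(t,v(t),m_t),\qquad \Gamma_n(t)=(g_n-g)(t,v(t),m_t).
\]
For almost every $\omega$,
\begin{equation}\label{eq:weak}
h_n\to0\ \text{ weakly in }L^2(0,T;H),\qquad
\int_0^T\norm{\Gamma_n}_2^2\,dt\to0 .
\end{equation}
Indeed, if $t\mapsto(v(t,\omega),m_t)$ is replaced by a step function, this
follows from \eqref{eq:intconv} and the growth bound in \eqref{eq:adm}.
Step functions are dense in $L^2(0,T;H\times\cP_2(H))$. By the Lipschitz
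bound in \eqref{eq:adm}, the replacement changes $h_n$ and $\Gamma_n$ in
$L^2$ by at most $2\sqrt L$ times the approximation error, for every $n$.
This proves \eqref{eq:weak}.

Let $Sh$ be the solution of $z'+\nu Az=h$, $z(0)=0$. The operator
$S:L^2(0,T;H)\to\cX_T$ is compact. In fact, $SP_k$ is compact by the
Arzel\`a--Ascoli theorem, and the energy inequality
$\norm{Sh}_{\cX_T}\le C\norm h_{L^2(0,T;V^*)}$ gives
$\norm{S-SP_k}\le C\lambda_k^{-1/2}$. Hence the adapted processes
$z_n=Sh_n$ and $y_n=v+z_n$ satisfy, almost surely,
\begin{equation}\label{eq:corr}
z_n\to0\ \text{ in }\cX_T,\qquad B(y_n)\to B(v)\ \text{ in }L^2(0,T;V^*).
\end{equation}
By construction,
\[
dy_n+[\nu Ay_n+B(v)]\,dt=f_n(t,v,m_t)\,dt+g(t,v,m_t)\,dW .
\]

\emph{Step 3: comparison.}
The difference $w_n=u_n-y_n$ satisfies the equation of
Lemma~\ref{lem:compare} with
\begin{align*}
a&=f_n(t,u_n,m^n_t)-f_n(t,v,m_t)+B(v)-B(y_n),\\
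G&=g_n(t,u_n,m^n_t)-g_n(t,v,m_t)+\Gamma_n .
\end{align*}
Since $u_n-v=w_n+z_n$, \eqref{eq:adm} gives the bound required there, with
$C_0$ independent of $n$ and
\[
r_n=C\big(W_2^2(m^n_t,m_t)+\norm{z_n}^2
+\norm{B(y_n)-B(v)}_{V^*}^2+\norm{\Gamma_n}_2^2\big).
\]
If $\rho^n$ is the weight associated with $y_n$, we obtain
\[
0\le\rho^n_t\norm{w_n(t)}^2\le I_n(t)+N^n_t,\qquad
I_n(t)=\norm{\xi_n-\xi}^2+\kappa\int_0^tr_n\,ds .
\]
By Step~1, \eqref{eq:weak} and \eqref{eq:corr}, $I_n(T)\to0$ almost surely.

Let $\theta,\eta>0$ and $\tau=\inf\{t:I_n(t)\ge\theta\}\wedge T$. Then
$\theta+N^n_{t\wedge\tau}$ is a nonnegative local martingale starting at
$\theta$. On the event $\{I_n(T)<\theta\}$ it dominates
$\rho^n_t\norm{w_n(t)}^2$ for all $t\le T$. The maximal inequality for
nonnegative supermartingales gives
\[
\P\Big(\sup_{t\le T}\rho^n_t\norm{w_n(t)}^2>\eta\Big)
\le\frac\theta\eta+\P\big(I_n(T)\ge\theta\big).
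\]
Let $n\to\infty$ and then $\theta\to0$. By \eqref{eq:corr}, almost surely
$\inf_n\rho^n_T>0$ and $z_n\to0$ uniformly in $H$. Therefore
\begin{equation}\label{eq:conv}
\sup_{t\le T}\norm{u_n(t)-v(t)}\to0\quad\text{in probability}.
\end{equation}

\emph{Step 4: identifying the flow.}
By \eqref{eq:conv} and the continuity of $v$, we have
$u_n((t-\delta_n)^+)\to v(t)$ in probability for every $t$. Thus $m^n_t$
converges weakly to $\Law{v(t)}$, and so $m_t=\Law{v(t)}$ for almost every
$t$. Hence $v$ is a solution for $F$, and \eqref{eq:conv} gives the
convergence of the path laws.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Every sequence in $(0,1]$ has a subsequence $\var_n\to\var\in[0,1]$. By
Remark~\ref{rem:coef}, $F_0^{\var_n}\rightsquigarrow F_0^\var$ if $\var>0$,
and $F_0^{\var_n}\rightsquigarrow\bar F$ if $\var=0$. In both cases
Proposition~\ref{prop:key}, with $\delta_n=0$, gives a convergent
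subsequence of $(\Law{u_{\var_n}})$. In the second case the limit is a
solution law of \eqref{eq:avg}. Its initial law is $\mu_0$, since
evaluation at time zero is continuous.
\end{proof}

\section{The Weak Second Bogolyubov Theorem}

In Sections~4 and~5 we assume \ref{H1}, \ref{H2}(i), \ref{H3}, \ref{H4} and
$2\nu\lambda_1>c_1+c_2$. An admissible pair is called \emph{dissipative} if
it satisfies \ref{H4} with these constants $c_0,c_1,c_2$. By
Remark~\ref{rem:coef}(i), $\bar F$ and all $F^\var$ with $F\in\cH(F_0)$ are
dissipative. Fix $p>1$ so that
\begin{equation}\label{eq:p}
\alpha:=2\nu\lambda_1-c_1-c_2-4(p-1)L>0 .
\end{equation}

\begin{de}\label{def:complete}
Let $J=\R$ or $J=(-\infty,0]$. A law on $C_{\rm loc}(J;H)$ is a
\emph{solution law for $F$ on $J$} if its restriction to each compact
subinterval is a solution law for $F$. It is \emph{complete} if $J=\R$, and
\emph{bounded} if its time marginals have bounded second moments.
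\end{de}

\subsection{Uniform pullback estimates and compactness}

\begin{lem}\label{lem:diss}
There is $R<\infty$ such that every solution on $[s,t]$ for a dissipative
pair satisfies
\[
\E\norm{u(t)}^{2p}\le e^{-\alpha(t-s)}\,\E\big(1+\norm{u(s)}^2\big)^p+R .
\]
\end{lem}

\begin{proof}
We may take $s=0$ and assume that the right side is finite. Let
$Y=1+\norm u^2$ and $b=c_2+2(p-1)L\ge0$. In \eqref{eq:ito}, apply \ref{H4}
to $2\inpro{f,u}+\norm g_2^2$ and \eqref{eq:adm} to the remaining
$2(p-1)\norm g_2^2$. With Poincar\'e's inequality this gives
\[
d(e^{\alpha t}Y^p)\le e^{\alpha t}q\,dt+dN,\qquad
q=\alpha Y^p+pY^{p-1}\big[C-(\alpha+b)Y+b\,\E Y\big].
\]
The process $q$ is integrable by Lemma~\ref{lem:energy}. Since
$\E Y^{p-1}\,\E Y\le\E Y^p$,
\[
\E q\le\E\big[pCY^{p-1}-(p-1)\alpha Y^p\big]
\le\sup_{y\ge0}\big[pCy^{p-1}-(p-1)\alpha y^p\big]=:\alpha R .
\]
Integrating and taking expectations proves the claim.
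\end{proof}

Let $\cB=\{\mu\in\cP_2(H):\mu(\norm\cdot^{2p})\le R\}$. Denote by
$\cK_J(F)$ the set of solution laws for $F$ on $J$ all of whose time
marginals lie in $\cB$.

\begin{prop}\label{prop:line}
Let $F_n\rightsquigarrow F$ with $F_n$ dissipative, and let $t_n\to\infty$.
Let $u_n$ be a solution for $F_n$ on $J\cap[-t_n,t_n]$, and suppose that
$\sup_n\E\norm{u_n(-t_n)}^{2p}<\infty$. Then there are $Q\in\cK_J(F)$ and a
subsequence along which, on every compact subinterval of $J$, the laws of
$u_n$ converge weakly to the restriction of $Q$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:diss}, $\E\norm{u_n(t)}^{2p}$ is bounded in $n$ and $t$.
Fix $j\in\N$. Along any subsequence, Lemma~\ref{lem:energy} and Fatou's
lemma give
\[
\int_{-j-1}^{-j}\liminf_{n\to\infty}\E\norm{u_n(s)}_V^2\,ds<\infty .
\]
So for some $s\in[-j-1,-j]$, the numbers $\E\norm{u_n(s)}_V^2$ are bounded
along a further subsequence. The corresponding laws $\Law{u_n(s)}$ are
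tight, because $V$ is compactly embedded in $H$. Apply
Proposition~\ref{prop:key} on $J\cap[s,j]$. After one more extraction, the
laws of $u_n$ on $J\cap[-j,j]$ converge to a solution law for $F$.

A diagonal subsequence does this for all $j$ at once. The limits are
consistent under restriction, so they define a solution law $Q$ for $F$ on
$J$. Lemma~\ref{lem:diss} gives $\limsup_n\E\norm{u_n(t)}^{2p}\le R$ for
each $t\in J$. By lower semicontinuity, $Q\in\cK_J(F)$.
\end{proof}

In particular,
\begin{equation}\label{eq:nonempty}
\cK_J(F)\ne\emptyset\qquad\text{for every dissipative }F .
\end{equation}
To see this, take $F_n=F$, $t_n=n$ and $u_n(-n)=0$; such solutions exist by
Lemma~\ref{lem:exist}.

\subsection{Proof of the weak second Bogolyubov theorem}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Using \eqref{eq:nonempty}, choose any $\Law{u_\var}\in\cK_\R(F_0^\var)$ and
any $\Law{\bar u}\in\cK_\R(\bar F)$. Their moments of orders $2p$ and $2$
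are at most $R$ and $R^{1/p}$ at all times. By \ref{H2}(ii) and
Remark~\ref{rem:coef}(i), the pairs $F_0^\var$ and $\bar F$ satisfy
\eqref{eq:gV} with one constant $L'$. Lemma~\ref{lem:V}, applied on
$[t-1,t]$, then bounds the second moments in $V$ uniformly in $t$ and
$\var$. This proves (1) and (2).

If $\var_n\to0$, then $F_0^{\var_n}\rightsquigarrow\bar F$. Apply
Proposition~\ref{prop:line} to the restrictions of $\Law{u_{\var_n}}$ to
$[-n,n]$. Weak convergence on all compact intervals is the same as weak
convergence on $C_{\rm loc}(\R;H)$. Hence every subsequence of
$(\Law{u_{\var_n}})$ has a further subsequence converging to an element of
$\cK_\R(\bar F)$. This proves (3).
\end{proof}

\section{Global Averaging Principle in the Weak Sense}

\begin{de}\label{def:attr}
A set $\cA\subset\cP_2(H)$ is \emph{attracting for $F$} if, for each
nonempty $K\in\cD_p$,
\[
\lim_{t\to\infty}\ \sup_u\ \inf_{\mu\in\cA}d_{BL}(\Law{u(0)},\mu)=0,
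\]
where $u$ runs over all solutions for $F$ on $[-t,0]$ with
$\Law{u(-t)}\in K$. It is the \emph{attractor for $F$} if, in addition, it
is nonempty, $d_{BL}$-compact, and contained in every $d_{BL}$-closed
attracting subset of $\cP_2(H)$.

A \emph{weak pullback attractor} of \eqref{eq:osc} is a family
$\{\cA^\var(F)\}_{F\in\cH(F_0)}$ in which $\cA^\var(F)$ is the attractor for
$F^\var$. The \emph{weak global attractor} $\bar\cA$ of \eqref{eq:avg} is
the attractor for $\bar F$. Since $\bar F$ does not depend on time, in this
case one may equally use the terminal laws of solutions on $[0,t]$.
\end{de}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $p$ be as in \eqref{eq:p}. For a dissipative pair $F$ set
\[
\cA[F]=\big\{\Law{u(0)}:\Law u\in\cK_{(-\infty,0]}(F)\big\}.
\]
This set is nonempty by \eqref{eq:nonempty}. We use two of its properties.
\begin{enumerate}[label=(\alph*)]
\item For every $t>0$, each $\mu\in\cA[F]$ is the terminal law of a
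solution for $F$ on $[-t,0]$ with initial law in $\cB$. Moreover,
$\cB\in\cD_p$.
\item Let $F_n\rightsquigarrow F$ with $F_n$ dissipative, $t_n\to\infty$ and
$K\in\cD_p$. Let $\mu_n$ be the terminal law of a solution for $F_n$ on
$[-t_n,0]$ with initial law in $K$. Then a subsequence of $(\mu_n)$
converges in $W_2$ to a point of $\cA[F]$.
\end{enumerate}
Property (a) holds by definition. In (b), Proposition~\ref{prop:line} gives
weak convergence, and Lemma~\ref{lem:diss} with \ref{S3} turns it into
$W_2$-convergence. By (a), the conclusion of (b) holds in particular for any
sequence $\mu_n\in\cA[F_n]$.

Take first $F_n=F$. Applied to sequences in $\cA[F]$, (b) shows that
$\cA[F]$ is compact for $W_2$, hence for $d_{BL}$. If $\cA[F]$ were not
attracting, some sequence $(\mu_n)$ as in (b) would stay at a fixed positive
distance from it, which (b) excludes. By (a), each point of $\cA[F]$ has
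distance zero from every attracting set, and so belongs to every closed one.
Thus $\cA[F]$ is the attractor for $F$. This proves (1) and (2), with
\[
\cA^\var(F)=\cA[F^\var],\qquad \bar\cA=\cA[\bar F].
\]

Finally, let $\var_n\to0$, $F_n\in\cH(F_0)$ and
$\mu_n\in\cA[F_n^{\var_n}]$ be arbitrary. By Remark~\ref{rem:coef}(ii),
$F_n^{\var_n}\rightsquigarrow\bar F$. By (b), a subsequence of $(\mu_n)$
converges in $W_2$ to a point of $\bar\cA$. No such sequence can therefore
stay at a fixed positive distance from $\bar\cA$, which is (3).
\end{proof}

\appendix
\section{Existence and the enstrophy bound}

Both lemmas below rely only on Section~3.

\begin{lem}\label{lem:exist}
Let $F$ be admissible, and let $\mu_0\in\cP_2(H)$ have a finite moment of
order $2p$ for some $p>1$. For every $T>0$ there is a solution for $F$ on
$[0,T]$ with initial law $\mu_0$.
\end{lem}

\begin{proof}
Let $\delta>0$. The flow of a $\delta$-solution up to time $(j+1)\delta$ is
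determined by the process up to time $j\delta$. Hence finitely many
applications of \ref{S1} produce a $\delta$-solution on $[0,T]$ with initial
law $\mu_0$. Apply Proposition~\ref{prop:key} with $F_n=F$ and
$\delta_n=1/n$.
\end{proof}

The last lemma is needed only for the middle term of \eqref{eq:bounds}. Its
proof applies Lemma~\ref{lem:compare} to a solution and its spatial
translate, as in Nirenberg's method of difference quotients. We use the
standard relations on $\T^2$
\begin{equation}\label{eq:B3}
\inpro{B(x),Ax}=0,\qquad
\norm{B(x)}\le\norm x_{L^\infty}\norm x_V\le C\norm x\,\norm{Ax},
\qquad x\in D(A).
\end{equation}

\begin{lem}\label{lem:V}
Let $F$ be admissible and satisfy \eqref{eq:gV}. Every solution for $F$ on
$[0,1]$ obeys
\[
\E\norm{u(1)}_V^2\le C\big(1+\E\norm{u(0)}^2\big),\qquad C=C(L,L',\nu).
\]
\end{lem}

\begin{proof}
Write $\phi(t)=f(t,u(t),\Law{u(t)})$ and $\Sigma(t)=g(t,u(t),\Law{u(t)})$.
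By \eqref{eq:adm}, \eqref{eq:gV} and Lemma~\ref{lem:energy} with $p=1$,
\[
\Lambda:=\E\int_0^1\big(\norm u_V^2+\norm\phi^2
+\norm\Sigma_{L_2(U,V)}^2\big)dt\le C\big(1+\E\norm{u(0)}^2\big).
\]
Choose $s\in[0,1)$ with $\E\norm{u(s)}_V^2\le\Lambda$.

Let $\tau_\zeta$ be translation by $\zeta\in\R^2$, and put
$D_\zeta=\tau_\zeta-I$. Translations commute with $A$ and $B$, and Fourier
expansion gives
\[
\norm{D_\zeta x}\le|\zeta|\,\norm x_V,\qquad
\norm{D_\zeta x}_{V^*}\le|\zeta|\,\norm x .
\]
Lemma~\ref{lem:compare} therefore applies on $[s,1]$ to the pair
$(\tau_\zeta u,u)$, with $a=D_\zeta\phi$, $G=D_\zeta\Sigma$, $C_0=0$ and
$r=|\zeta|^2(\norm\phi^2+\norm\Sigma_{L_2(U,V)}^2)$. Taking expectations,
\[
\nu\,\E\int_s^1\rho\,\frac{\norm{D_\zeta u}_V^2}{|\zeta|^2}\,dt
\le(1+\kappa)\Lambda ,
\]
where $\rho$ does not depend on $\zeta$. Let $\zeta\to0$ along each
coordinate axis. Fatou's lemma, applied to the Fourier series, gives
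$\E\int_s^1\rho\,\norm{Au}^2dt<\infty$. Since $\rho\ge\rho_1>0$, we have
$u\in L^2(s,1;D(A))$ almost surely. By \eqref{eq:B3}, also
$B(u)\in L^2(s,1;H)$ almost surely.

We can now use \ref{S2} in the triple $D(A)\subset V\subset H$. By
\eqref{eq:B3},
\begin{align*}
d\norm u_V^2
&=\big[-2\nu\norm{Au}^2+2\inpro{\phi,Au}+\norm\Sigma_{L_2(U,V)}^2\big]dt+dN\\
&\le\big[(2\nu)^{-1}\norm\phi^2+\norm\Sigma_{L_2(U,V)}^2\big]dt+dN
\end{align*}
on $[s,1]$. Taking expectations gives $\E\norm{u(1)}_V^2\le C\Lambda$.
\end{proof}

\end{document}
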